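\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Forcing rotation numbers without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calegari's theorems on the rotation numbers which a group can force on one of its elements. For each closed subset of the circle we write down one explicit presentation which forces it. This yields the outer approximation theorem and the description of the representation topology, with no use of Euler classes, rigidity of Fuchsian groups or arithmetic lattices.

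If the closed set is given by an algorithm, the presentation can be replaced by a finite one. It follows that the rotation numbers forced by finitely presented groups are exactly the computable ones. In particular they include infinitely many algebraically independent numbers, and they are algebraically closed under Calegari's deformed additions.
\end{abstract}

\maketitle

\section{Introduction}

The relations of a group limit the ways in which it can act on the circle. For example, an element which is conjugate to its own square has a fixed point in every action. In \cite{Cal}, Calegari asked how precisely the rotation number of an element can be dictated in this way.

His constructions embed Fuchsian groups in larger groups so as to make their actions rigid, and then take rotation numbers from commensurators of arithmetic lattices. In this paper we control rotation numbers by comparing elements with rotations of finite order. Infinitely many such comparisons are needed, and we deal with the problem of finite presentation separately, once and for all.

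\subsection{Statement of results}

An \emph{action} of a group $G$ is a homomorphism $\rho:G\to\homeo^+(S^1)$, where $S^1=\R/\Z$. For $\alpha\in G$, let $\rot(X(G,\alpha))$ be the set of values of $\rot(\rho(\alpha))$ over all actions. A number $\theta$ is \emph{forceable} if this set is $\{0,\pm\theta\}$ for some finitely presented $G$ and some $\alpha$.

Say that a triple $(G,\alpha,\nu)$ \emph{forces} $K\subset S^1$ if $\nu\in G$ has order $3$, the element $\alpha$ lies in the normal closure of $\nu$, and
$$K=\{\rot(\rho(\alpha)) \;|\; \rot(\rho(\nu))=1/3\}.$$
If $\rot(\rho(\nu))=0$ then $\rho(\nu)$ is trivial, and hence so is $\rho(\alpha)$. Reflection exchanges the cases $\rot(\rho(\nu))=\pm1/3$. So for such a triple,
$$\rot(X(G,\alpha))=\{0\}\cup K\cup -K.$$

A closed set $K$ is \emph{effectively closed} if some algorithm lists the pairs of rationals $a<b$ for which the image of $[a,b]$ in $S^1$ misses $K$. A number is \emph{computable} if some algorithm approximates it to any requested accuracy.

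\begin{mainthm}
Every closed set $K\subset S^1$ is forced by a triple $(G,\alpha,\nu)$ with $G$ countable. One can take $G$ finitely presented if and only if $K$ is effectively closed.
\end{mainthm}

We obtain the three main results of \cite{Cal}, and keep the letters they have there. For $l\in\R$, the partial operation $+_l$ on $S^1$ is defined as follows. Compose rotations of the hyperbolic plane through angles $2\pi\theta_1$ and $2\pi\theta_2$ whose centers are distance $|l|$ apart. If the result is a rotation, its angle is $2\pi(\theta_1+_l\theta_2)$. A set $X$ is \emph{algebraically closed} under a family of these operations if it contains the solutions of every finite system of equations in them which has coefficients in $X$ and only finitely many solutions.

\begin{corB}
The set $X$ of forceable numbers is the set of computable numbers mod $\Z$. It contains all rationals and countably infinitely many algebraically independent numbers. It is algebraically closed under the operations $+_l$, for $l$ in the dense set $L=\{\log r \;|\; r\in\Q,\ r>0\}$, which contains $0$.
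\end{corB}

\begin{thmC}
For every closed $K\subset S^1$ there are triples $(G_i,\alpha_i,\nu_i)$, with $G_i$ finitely presented, which force closed sets $K_1\supset K_2\supset\cdots$ with intersection $K$.
\end{thmC}

\begin{corD}
The sets $\rot(X(G,\alpha))$ with $G$ countable are exactly the closed subsets of $S^1$ which contain $0$ and are invariant under $x\mapsto-x$. They are the nonempty closed sets of a topology.
\end{corD}

Theorem C and Corollary D are proved in \S2. In \S3 we pass to finite presentations. The one substantial result quoted there is Higman's embedding theorem for abstract groups. Corollary B is deduced in \S4. We do not revisit Theorem A of \cite{Cal}, which is a separate example concerning $C^1$ actions.

\subsection{Earlier work}

The element $\nu$, the use of conjugacy to a square, and the use of $+_l$ to obtain inequalities all come from \cite{Cal}. The inequalities in \S2.1 are very simple instances of the estimates for products studied in \cite{JN,CW}.

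The identification of $X$ appears to be new. It also supplies a step which is missing from \cite{Cal}. The irrational numbers obtained there from lattices have the form $\log\lambda/\pi i$ with $\lambda$ algebraic. The Gel'fond--Schneider theorem shows that each is transcendental, but it does not give algebraic independence, which to our knowledge is open for such numbers.

The infinite products of \S3.1 are a classical device; see \cite{Mather}. Lemma~\ref{encode} is the wreath product trick of \cite{NN}, in the form used for homeomorphisms in \cite{CF,LM}. Lemma~\ref{arc} carries out Higman's rope trick \cite{Hig} inside a wreath product, using Mihailova's fiber product \cite{Mih}. Its closest relative is the work of Bludov and Glass \cite{BG} on Higman embeddings of right-ordered groups, which we do not use. Computability has also been used by Heuer \cite{Heuer} to describe stable commutator length in recursively presented groups.

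\section{Forcing closed sets}

We write $R_t$ for the rotation $x\mapsto x+t$ and $[g,h]=ghg^{-1}h^{-1}$, and we usually omit $\rho$. The following facts can be found in \cite{Ghys}. Rotation number is continuous, invariant under conjugacy and additive on commuting elements, and it vanishes exactly when there is a fixed point. An element of finite order is conjugate to a rotation. For a lift $\tilde g$ to $\R$ with translation number $\tau$, one has $|\tilde g(x)-x-\tau|<1$ for all $x$, and $\tau>p/q$ implies $\tilde g^q(x)>x+p$ for all $x$ (with $q\ge1$; likewise for $<$).

\subsection{Two systems of relations}

Given words $g,h,r$, we define two finite systems of relations. Each use of a system introduces its own new generators $f_i,c_i$ or $k_i$.
\begin{align*}
\Pin(g,r):&\quad g=f_1f_2f_3,\quad c_if_ic_i^{-1}=f_i^2,\quad [f_i,r]=1 \quad (i=1,2,3);\\
\Sign(g,h,r):&\quad h=k_1gk_1^{-1}\,k_2gk_2^{-1},\quad [k_i,r]=1\quad (i=1,2).
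\end{align*}

\begin{lem}\label{pin}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $\Pin(g,r)$ holds in $\homeo^+(S^1)$ and $r$ has order $n$, then $\rot(g)\in[-3/n,3/n]$. If moreover $g=r$, then $\rot(r)=\pm1/n$.
\item[(b)] For $0\le t\le1/n$, the system $\Pin(R_t,R_{1/n})$ has a solution whose elements move points by at most $1/n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Conjugate so that $\langle r\rangle=\langle R_{1/n}\rangle$. Since $\rot(f_i)=2\rot(f_i)$, each $f_i$ has a fixed point. So it has a lift which fixes a coset of $\frac1n\Z$ pointwise, and this lift moves every point by less than $1/n$. The product of the three lifts moves every point by less than $3/n$, and moves a fixed point of the lift of $f_3$ by less than $2/n$. If $g=r$, the product is a translation by a nonzero multiple of $1/n$, which must then be $\pm1/n$.

(b) Choose $f_1,f_2$ which have fixed points, commute with $R_{1/n}$, and satisfy $f_2(0)=t/2$ and $f_1(t/2)=t$. Then $f_3=(f_1f_2)^{-1}R_t$ commutes with $R_{1/n}$ and fixes $0$. Each interval complementary to the fixed set of $f_i$ has length at most $1/n$, and on it $f_i$ is conjugate to $f_i^2$. These conjugacies combine to give $c_i$.
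\end{proof}

\begin{lem}\label{sign}
Let $n\ge1$ and $r=R_{1/n}$.
\begin{enumerate}
\item[(a)] If $\Sign(g,h,r)$ holds in $\homeo^+(S^1)$, $g$ commutes with $r$, and $\rot(g)\in(0,1/n)$, then $\rot(h)\in[0,2/n]$.
\item[(b)] If $t\ne0$, $u/t\ge2$ and $|u|<1/n$, then $\Sign(R_t,R_u,r)$ has a solution whose elements move points by at most $2/n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The lift of $k_igk_i^{-1}$ with translation number in $(0,1/n)$ commutes with translation by $1/n$. So it moves no point by exactly $0$ or $1/n$, and by continuity it moves every point by an amount in $(0,1/n)$. Now compose the two lifts.

(b) After reflecting, and rescaling $\R$ by $n$, we may assume that $n=1$ and $0<2t\le u<1$. We work in the universal cover of $\PSL(2,\R)$, acting on $\R$ so that rotations about a base point of the hyperbolic plane act as translations. Let $g$ be translation by $t$, and let $k_l$, $l\geq 0$, be a path starting at the identity which moves the base point a distance $l$. The product $g\,k_lgk_l^{-1}$ has trace
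$$\pm2(\cos^2\pi t-\cosh l\,\sin^2\pi t).$$
Its translation number is positive, is continuous in $l$, and equals $2t$ at $l=0$. For large $l$ the product is hyperbolic, so this number is at least $1$. Hence it equals $u$ for some $l$, and then the product is elliptic and conjugate to translation by $u$. This gives $k_1,k_2$. Composing with integer translations, we can arrange $k_i(0)\in[0,1)$, so that $k_i$ moves points by at most $2$.
\end{proof}

\subsection{The group $\Gamma_K$}

The empty set is forced by the symmetric group $S_3$, with $\alpha=1$ and $\nu$ a $3$--cycle, because $\nu$ is conjugate to $\nu^{-1}$. From now on $K$ is closed and nonempty.

Fix $n\ge1$, and put $N=3^n$ and $M=27N$. Any $n$ will do in this section. Take generators $\beta$ and $r_j$ for $j\ge n$. For $a\in\Z[1/3]$, write $a=p/3^j$ with $p\in\Z$ and $j\ge n$ minimal, and put $r(a)=r_j^p$. Call a pair $a<b$ in $\Z[1/3]\cap[-4/M,4/M]$ \emph{excluded} if $Mt\bmod\Z$ lies outside $K$ for all $t\in[a,3b-2a]$.

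\begin{defn}
The group $\Gamma_K$ is generated by $\alpha,\nu,e_1,e_2,\beta$, the $r_j$, and the new generators required below, subject to:
\begin{enumerate}
\item $r_{j+1}^3=r_j$, $[\beta,r_j]=1$ and $\Pin(r_j,r_j)$ for all $j\ge n$, and $\Pin(\beta,r_{n+3})$;
\item $\Sign\big(\beta r(-a),\,(\beta r(-b))^3,\,r_n\big)$ for each excluded pair $a<b$;
\item $r_n^N=1$, \ $\nu=r_n^{N/3}$, \ $\alpha=\beta^M=(e_1\nu e_1^{-1}e_2\nu e_2^{-1})^3$.
\end{enumerate}
\end{defn}

\begin{prop}\label{countable}
The triple $(\Gamma_K,\alpha,\nu)$ forces $K$.
\end{prop}

\begin{proof}
Given $\theta\in K$, represented in $[0,1)$, put $t=\theta/M$ and set
$$r_j=R_{3^{-j}},\qquad \beta=R_t,\qquad \nu=R_{1/3},\qquad \alpha=R_\theta.$$
Lemma~\ref{pin}(b) solves (1). For an excluded pair we have $t<a$ or $t>3b-2a$, and in both cases $3(t-b)/(t-a)\ge2$. Also $|3(t-b)|\le15/M<1/N$. So Lemma~\ref{sign}(b) solves (2). Finally $R_\theta=R_u^3$ for some $u\in[2/3,1)$, so the same lemma, applied to $\Sign(R_{1/3},R_u,1)$, provides $e_1,e_2$. We call the result the \emph{model action} for $\theta$. It shows that every $\theta\in K$ occurs, and that $\nu$ has order exactly $3$. By (3), $\alpha$ is in the normal closure of $\nu$.

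Conversely, take any action with $\rot(\nu)=1/3$. Since $r_j^{3^{j-1}}=\nu$, the element $r_j$ acts with order exactly $3^j$. Lemma~\ref{pin}(a) gives $\rot(r_j)=\pm3^{-j}$, and the sign is $+$ because $\rot(\nu)=1/3$. Thus $\rot(r(a))=a$, and we may assume $r_n=R_{1/N}$. The same lemma gives $\rot(\beta)=t$ for some real $t$ with $|t|\le3/M$.

Suppose that $\rot(\alpha)=Mt$ is not in $K$. Since $K$ is closed, there is an excluded pair with $a<t<b$. Then
$$\rot(\beta r(-a))=t-a\in(0,1/N),\qquad \rot\big((\beta r(-b))^3\big)=3(t-b)\in(-1/N,0).$$
As $N\ge3$, this contradicts Lemma~\ref{sign}(a).
\end{proof}

\subsection{The representation topology}

It remains to see that forced sets are closed. In \cite{Cal} this is deduced from Ghys' theorem on bounded Euler classes. We use instead the compactness and completeness theorems of first order logic \cite[Ch.~2]{Marker}, which give effectiveness as well.

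\begin{lem}\label{closed}
Let $G$ be countable, and let $\alpha,\nu\in G$ with $\nu^3=1$. Then $\rot(X(G,\alpha))$ and $\{\rot(\rho(\alpha)) \;|\; \rot(\rho(\nu))=1/3\}$ are closed. If $G$ is finitely presented, they are effectively closed.
\end{lem}

\begin{proof}
Choose a presentation with $\alpha,\nu$ among the generators. For $-2\le a\le b\le2$, let $T[a,b]$ be the following axioms for a dense linear order with an automorphism $z$ and an automorphism $g$ for each generator:
\begin{itemize}
\item $z(x)>x$, $gz=zg$, and $z^{-3}(x)<g(x)<z^3(x)$, for all $x$;
\item each relator, of length $m$ say, equals one of the $z^k$ with $|k|\le3m$;
\item $\alpha^q(x)>z^p(x)$ for all $x$ if $p/q<a$, and $\alpha^q(x)<z^p(x)$ for all $x$ if $p/q>b$, where $p,q$ are integers and $q\ge1$.
\end{itemize}
An action with $\rot(\alpha)\in[a,b]$ mod $\Z$ gives a model on $\R$, by choosing lifts and taking $z(x)=x+1$. Conversely, if the axioms are consistent, take a countable model and restrict to the convex hull of one $z$--orbit, which is invariant. Its Dedekind completion is a line on which $z$ has no fixed point. The quotient by $z$ is a circle on which $G$ acts with $\rot(\alpha)\in[a,b]$ mod $\Z$.

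So $[a,b]$ misses $\rot(X(G,\alpha))$ exactly when $T[a,b]$ is inconsistent. If $\theta\in[0,1]$ and $T[\theta,\theta]$ is inconsistent, then so are finitely many of its axioms, and these belong to $T[a,b]$ for some $a<\theta<b$. This proves closedness. If the presentation is finite, we can list the rational $a<b$ with $T[a,b]$ inconsistent by searching through formal proofs. For the second set, add the axiom $\nu^3=z$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Exhaust the presentation of $\Gamma_K$ by an increasing sequence of finite subpresentations, all containing (3), and call the resulting groups $G_i$. The triple $(G_i,\alpha,\nu)$ forces a set $K_i\supset K$, which is closed by Lemma~\ref{closed}. These sets decrease. If $\theta\notin K$, only finitely many $t\in[-3/M,3/M]$ satisfy $Mt=\theta$ mod $\Z$, and the proof of Proposition~\ref{countable} rules out each of them using finitely many relations. So $\theta\notin K_i$ for large $i$.
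\end{proof}

\begin{proof}[Proof of Corollary D]
Each set $\rot(X(G,\alpha))$ is closed by Lemma~\ref{closed}, contains $0$ because of the trivial action, and is symmetric because actions can be reflected. Conversely, a set $K$ with these properties equals $\rot(X(\Gamma_K,\alpha))$. The three properties are preserved by finite unions and arbitrary intersections.
\end{proof}

\section{Forcing with finitely many relations}

A presentation is \emph{recursive} if an algorithm lists its generators and relators. Given a homomorphism $\Gamma\to G$, an action of $\Gamma$ \emph{extends to $G$} if it is the pullback of an action of $G$. We use the following theorem \cite{Hig}; see also \cite[\S IV.7]{LS}.

\begin{thm}[Higman]
A finitely generated group with a recursive presentation embeds in a finitely presented group.
\end{thm}

\subsection{Actions supported in an arc}

Arcs are closed and proper, and a homeomorphism is \emph{supported in} a set if it is the identity outside that set. Homeomorphisms supported in infinitely many disjoint arcs have a well defined product, since the lengths of the arcs tend to zero.

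Let $I$ be an arc in the interior of an arc $J$. Choose $s$ supported in $J$ so that the arcs $s^kI$, $k\in\Z$, are disjoint. For $x$ supported in $I$, put
$$x^\infty=\prod_{k\ge0}s^kxs^{-k}.$$
Then $x\mapsto x^\infty$ is a homomorphism, and $x^\infty=x\cdot sx^\infty s^{-1}$. In other words $x=[x^\infty,s]$.

\begin{lem}\label{encode}
Let $x_0,x_1,\dots$ be supported in a finite union $A$ of disjoint arcs. There are $a,s,t$, supported in any given neighborhood of $A$, with $x_m=[t^{-m}at^m,s]$ for all $m$.
\end{lem}

\begin{proof}
We can treat each arc $I$ of $A$ separately. Choose $J$ and $s$ as above, and then $t$ such that the arcs $t^mJ$ are disjoint, all inside a small neighborhood of $I$. Put $a=\prod_{m\ge0}t^mx_m^\infty t^{-m}$. Then $t^{-m}at^m$ preserves $J$ and agrees there with $x_m^\infty$.
\end{proof}

\begin{lem}\label{arc}
Let $\Gamma$ have a recursive presentation on generators $x_1,\dots,x_d$. There is a homomorphism to a finitely presented group $H$ such that every action of $\Gamma$ supported in an arc extends to $H$.
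\end{lem}

\begin{proof}
Write $\Gamma=F/W$, where $F$ is free on $u_1,\dots,u_d$ and $u_i$ maps to $x_i$. By Higman's theorem, $F$ is a free factor of a finitely generated free group $F_1$ which has a finitely presented quotient $F_1/W_1$ with $W_1\cap F=W$. Let $P=F_1\times F_1$, and identify $F$ with $F\times1$. The subgroup
$$Q=\{(v,w)\in P \;|\; vW_1=wW_1\}$$
satisfies $Q\cap F=W$. It is finitely generated, by the diagonal together with the pairs $(w,1)$ for $w$ a defining relator of $F_1/W_1$. Hence the double $\Lambda=P*_QP'$ is finitely presented; primes denote the second copy. By normal forms, $F$ and $F'$ generate a subgroup $D=F*_WF'$ of $\Lambda$.

Let $H$ be obtained from $\Lambda$ by adding generators $\sigma,s,x_i,z_i$ and, for $1\le i,j\le d$, the relations
\begin{gather}
[z_i,u_j]=1,\qquad \sigma u_i\sigma^{-1}=z_iu_i,\qquad \sigma u_i'\sigma^{-1}=u_i', \tag{$*$}\\
z_i=x_i\cdot sz_is^{-1},\qquad [x_i,sz_js^{-1}]=1. \tag{$**$}
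\end{gather}
If $w\in W$, then $w(u)=w(u')$ in $\Lambda$. Conjugating by $\sigma$ gives $w(z)w(u)=w(u')$, so $w(z)=1$. By $(**)$ we have $w(z)=w(x)\cdot sw(z)s^{-1}$, so $w(x)=1$. Thus $x_i\mapsto x_i$ defines a homomorphism $\Gamma\to H$.

Now let $\Gamma$ act with support in $I$, and choose $J$ and $s$ as above. The kernel of the folding map $\Lambda\to P$ acts freely on the Bass--Serre tree, so it is free. Free groups are left orderable, and left orderability passes to extensions, so $\Lambda$ is left orderable. It therefore acts on the line with a free orbit \cite[\S6.5]{Ghys}. Blowing up this orbit and compactifying, we get an action of $\Lambda$ on $S^1$ in which the translates of some arc are disjoint. After a conjugation, this arc is $J$.

For any function $\phi:\Lambda\to\Gamma$, define
$$\widehat\phi=\prod_{\lambda\in\Lambda}\lambda\,\phi(\lambda)^\infty\lambda^{-1}.$$
The map $\phi\mapsto\widehat\phi$ respects pointwise products, and conjugation by $\delta\in\Lambda$ replaces $\phi(\lambda)$ by $\phi(\delta^{-1}\lambda)$. Let $z_i=\widehat{x_i}$, where $x_i$ is regarded as a constant function. Then $z_i$ commutes with $\Lambda$. Also $(**)$ holds, because $sz_is^{-1}$ is trivial on $I$ and agrees with $z_i$ elsewhere.

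Let $\psi:D\to\Gamma$ be the homomorphism with $\psi(u_i)=x_i$ and $\psi(u_i')=1$. Choosing coset representatives for $D$, we get a function $\phi$ with $\phi(\delta\lambda)=\psi(\delta)\phi(\lambda)$ for all $\delta\in D$ and $\lambda\in\Lambda$. Put $\sigma=\widehat\phi$. Since $\phi(\lambda)\phi(\delta^{-1}\lambda)^{-1}=\psi(\delta)$, we have $\sigma\delta\sigma^{-1}=\widehat{\psi(\delta)}\,\delta$ for $\delta\in D$. This gives the rest of $(*)$.
\end{proof}

\subsection{Small actions}

An action of a presented group is \emph{$\epsilon$--small} if every generator, and every initial segment of every relator, moves points by at most $\epsilon$. Small actions can be cut into pieces to which Lemma~\ref{arc} applies.

\begin{prop}\label{small}
There is an absolute constant $\epsilon>0$ with the following property. For each recursive presentation of a countable group $\Gamma$, there is a homomorphism to a finitely presented group $G$ such that every $\epsilon$--small action of $\Gamma$ extends to $G$.
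\end{prop}

\begin{proof}
We modify the presentation by an algorithm which does not depend on the action, and check that any given $\epsilon$--small action extends at each step. By adding a generator for each initial segment of each relator, we may assume that all relators have length at most $3$.

For $i=1,2,3$, let $A_i$ be the arc of radius $1/4$ about $i/3$, and put $A_0=A_1\cap(A_2\cup A_3)$. Note that for $j\in\{1,2,3\}$, the point $j/3$ lies in $A_i$ only when $i=j$. We will give each generator a \emph{color} $i\in\{0,1,2,3\}$, so that it is supported in $A_i$, and arrange that every relator omits one of the colors $1,2,3$.

First replace each generator $g$ by a product $y_1y_2y_3$ of new generators, where $y_i$ has color $i$. In the action, let $y_1$ agree with $g$ on $[1/6,1/2]$, and let $y_2$ agree with $y_1^{-1}g$ on $[1/6,5/6]$. In each case interpolate linearly to the identity over adjacent intervals of length $3\epsilon$. Put $y_3=(y_1y_2)^{-1}g$. Then $y_i$ moves points by at most $4\epsilon$, and is supported within $1/6+3\epsilon$ of $i/3$.

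Each relator now has at most nine letters. Sort it by color, using at most $36$ moves of the form $yy'\to y'y''$. Here $y''$ is a new generator with the color of $y$, defined by the relation $y''=y'^{-1}yy'$, which involves only two colors. The support of $y''$ is the image of that of $y$ under $y'^{-1}$, and each move at most triples the largest displacement of a letter. So for a suitable absolute $\epsilon$, all generators of color $i$ are supported in $A_i$. The sorted relator has the form $w_1w_2w_3$, with $w_i$ a word in color $i$. Replace it by a new generator $v$ of color $0$ and the two relations $v=w_1$ and $vw_2w_3=1$. These show that $v$ is supported in $A_0$. Now every relator omits one of the colors $1,2,3$.

Finally, replace the $m$th generator of color $i$ by the word $[t_i^{-m}a_it_i^m,s_i]$. We obtain a recursive presentation on twelve generators $a_i,s_i,t_i$, of a group to which $\Gamma$ maps. By Lemma~\ref{encode} the action extends to it, with $a_i,s_i,t_i$ supported in a small neighborhood of $A_i$.

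For $j=1,2,3$, let $\Gamma_j$ be presented by the nine generators with $i\ne j$ and the relators which omit color $j$. It acts trivially near $j/3$, so its action extends to the group $H_j$ given by Lemma~\ref{arc}. Let $G$ be the quotient of $H_1*H_2*H_3$ which identifies the copies of each of the twelve generators. Then $G$ is finitely presented, and the action extends to it. Each relator holds in some $H_j$, so $\Gamma$ maps to $G$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{countable} and Lemma~\ref{closed}, we need only find a finitely presented group forcing a given nonempty effectively closed set $K$. Take $N=3^n\ge30/\epsilon$ in \S2.2. The excluded pairs can be listed, so relations (1) and (2), with the generators occurring in them, form a recursive presentation.

Each of its relators is a product of at most $14$ blocks, each block being a generator, the inverse of a generator, or a word $r(a)$ with $|a|\le4/M$. In a model action, an initial segment of a block moves points by at most $2/N$. So the model actions are $\epsilon$--small for this presentation.

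Apply Proposition~\ref{small}, and then adjoin the generators $\alpha,\nu,e_1,e_2$ and the finitely many relations (3), using the images of $\beta$ and $r_n$. This gives a finitely presented group $G$ and a homomorphism $\Gamma_K\to G$. Every action of $G$ pulls back to $\Gamma_K$, and every model action extends to $G$. Hence $(G,\alpha,\nu)$ forces $K$.
\end{proof}

\section{Forceable rotation numbers}

\subsection{Computable numbers and the operations $+_l$}

The computable real numbers form a real closed field $\mathbb K$ \cite{Rice}. By Tarski's theorem \cite[\S3.3]{Marker}, a finite subset of $\R^m$ which is defined by a first order formula in the language of ordered fields, with parameters in a real closed subfield, has all its coordinates in that subfield.

\begin{proof}[Proof of Corollary B]
If $\theta$ is computable then $\{\theta\}$ is effectively closed, so $\theta$ is forceable by the Main Theorem. Conversely, if $\theta$ is forceable, then $\{0,\pm\theta\}$ is effectively closed by Lemma~\ref{closed}. Fix a rational arc $I$ which meets this set only in $\theta$. List the rational arcs missing the set until their interiors cover all of $I$ except for a set of diameter less than $2^{-k}$. This happens eventually, by compactness, and it determines $\theta$ to within $2^{-k}$.

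Rationals are computable. To find algebraically independent computable numbers, list the nonzero polynomials $p_1,p_2,\dots$ in $\Z[x_1,x_2,\dots]$, and start with the interval $[0,1]$ for each variable. At stage $k$, shrink finitely many of the intervals to nondegenerate rational subintervals, so that $p_k$ has no zero on their product and the first $k$ have length less than $2^{-k}$. This can be done effectively, by finding a rational point where $p_k\ne0$ and bounding the derivatives of $p_k$. The limiting points are computable and algebraically independent.

For algebraic closure, represent $\theta\in[0,1)$ by the coordinate $\cos\pi\theta$, which is computable exactly when $\theta$ is. Put
$$U(\theta)=\begin{pmatrix}\cos\pi\theta&\sin\pi\theta\\-\sin\pi\theta&\cos\pi\theta\end{pmatrix},\qquad
E_l=\begin{pmatrix}e^{l/2}&0\\0&e^{-l/2}\end{pmatrix}.$$
The equation $\theta_1+_l\theta_2=\theta_3$ says that $U(\theta_1)E_lU(\theta_2)E_l^{-1}$ is conjugate in $\SL(2,\R)$ to $\pm U(\theta_3)$. For $l\in L$, this is a first order condition on the three coordinates, with parameters in $\mathbb K$. So the solution set of any finite system with coefficients in $X$ is definable over $\mathbb K$. If it is finite, all solutions are computable, and hence forceable.
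\end{proof}

\begin{rmk}
The last argument applies equally if $+_l$ is defined by the explicit $\cos^{-1}$ formula in \cite{Cal}. It also applies to systems with a discrete set of solutions, since a countable semialgebraic set is finite. The case $l=0$ shows that $X$ is a group containing every solution of $px=\theta$ for $\theta\in X$ and $p\ge1$, which is the $\Q$--module property of \cite{Cal}.
\end{rmk}

\begin{rmk}
For explicit algebraically independent elements of $X$, one can take the numbers $e^{\sqrt p}$ with $p$ prime, by the Lindemann--Weierstrass theorem.
\end{rmk}

\end{document}
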